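\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{{\bm B}}
\newcommand{\rr}{{\bm r}}
\newcommand{\ee}{{\bm e}}
\newcommand{\nn}{{\bm n}}
\newcommand{\tp}{t_{\rm p}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{CAN FRICTION GIVE A BERRY PHASE TO A LOOP\\ WHICH ENCLOSES NO SOLID ANGLE?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Berry phase of a spin-half coupled to a bath of oscillators is known to second order in the coupling. At that order it is fixed by the precession frequency and the dephasing rate in static fields, and it vanishes for loops in a half-plane bounded by the coupling axis. We ask what happens at higher orders. For baths with exponentially decaying correlations, we prove that the Berry phase exists in the limit of infinite period at fixed weak coupling, and is given by a convergent series. The known formula is exact to all orders for classical Gaussian noise. For an Ohmic bath it fails at fourth order, where a component of the Berry curvature that was thought to be forbidden by symmetry appears. We find this component in closed form. It is proportional to the friction coefficient and independent of temperature, and it can be isolated in a time much shorter than the dephasing time.
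\end{abstract}

\section{Motivation and Summary}\label{s1}

Once a spin is coupled to a bath, the gap on which Berry's argument \cite{Berry84} rests is lost. Whitney and Gefen \cite{WG01,WG03} argued that a Berry phase can still be measured if the period $\tp$ of the magnetic field lies between the precession time $1/B$ and the dephasing time $T_2$. For a field moving on a cone, they computed the change in this phase to second order in the coupling.

Whitney, Makhlin, Shnirman and Gefen \cite{WMSG} extended the second-order calculation to arbitrary loops. They found a complex phase \cite{GW}, whose imaginary part is a geometric contribution to dephasing:
\begin{equation}\label{wmsg}
\Phi=\oint \frac{\partial E}{\partial B_z}\,\rmd\varphi ,\qquad E=B+\delta B_{\rm Lamb}+\frac{\rmi}{T_2}.
\end{equation}
Here $z$ is the axis along which the bath couples, and $(B,\theta,\varphi)$ are the spherical coordinates of the field. They also gave a time-reversal argument, which does not refer to the order of perturbation theory, that the Berry curvature has no component along $\ee_\varphi$. A loop at constant $\varphi$ would then never acquire a Berry phase.

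This leaves two questions. Does the Berry phase exist if the coupling is held fixed and $\tp\to\infty$? A second-order calculation cannot decide this: its errors are multiplied by $\tp$, and non-adiabatic transitions compete with a signal that is exponentially small. And if the phase exists, is it given by Eq.~(\ref{wmsg})? We find the following.

(i) The phase exists for every analytic loop, when the coupling is below a threshold that does not depend on $\tp$. It is geometric to all orders in the coupling.

(ii) With $E$ the exact complex precession frequency, Eq.~(\ref{wmsg}) is exact for all loops when the noise is classical. For a quantum bath it is exact for loops of constant $B$.

(iii) For an Ohmic bath Eq.~(\ref{wmsg}) is false in general. The missing term, Eq.~(\ref{F4}), is of fourth order and is proportional to the friction coefficient. It gives a phase to planar loops, which enclose no solid angle.

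(iv) In Ref.~\cite{WG01} the environment-induced phase was typically only comparable to the non-adiabatic errors, even at $\tp\sim T_2$. The new term can be separated from those errors at $\tp\ll T_2$, by running a planar loop in both directions.

The second-order theory has been developed in other directions \cite{SyM,SvM}, and geometric dephasing has been observed \cite{Berger}. The rigorous adiabatic results closest to ours treat transition probabilities \cite{JMS} or the single-excitation sector \cite{JM}, in regimes where the coupling and the driving rate are both small parameters. Studies beyond weak coupling concern other quantities, such as the Chern number of the ground state \cite{Henriet} or the kinematic phase of the reduced density matrix \cite{Arora}. We know of no earlier proof of (i) or (ii), and no earlier statement of (iii) or (iv).

We need bath correlations that decay exponentially. This covers Ohmic baths with a Drude or Gaussian cut-off at any positive temperature. It excludes the Ohmic bath at zero temperature, and the cut-off $\e^{-\omega/\Omega_{\max}}$ of Ref.~\cite{WG01}, since both give power-law tails. Note also that (i) does not remove dephasing. For $\tp\gg T_2$ the phase is well defined, but it is carried by an exponentially small signal.

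Section~\ref{s2} gives the model and the precise results. Sections~\ref{s3} and~\ref{s4} prove that the phase exists. Section~\ref{s5} works out the consequences of symmetry, and Section~\ref{s6} computes the friction term.

\section{The model and all-orders results}\label{s2}

We measure fields and energies as frequencies, and take the spin-boson Hamiltonian \cite{Leggett}
\begin{equation}
{\cal H}=-\half\,\B(t/\tp)\cdot\bm\sigma-\half X\sigma_z+{\cal H}_{\rm bath}.
\end{equation}
The loop $\B(s)$ is real-analytic and has period one. The operator $X$ is linear in the oscillator coordinates. At $t=0$ the bath is thermal and uncorrelated with the spin. The bath then enters only through
\[
\langle X(t)X(0)\rangle=S(t)-\rmi R(t)=\int_0^\infty\!\rmd\omega\,{\cal J}(\omega)\Big[\coth\frac{\omega}{2k_{\rm B}T}\cos\omega t-\rmi\sin\omega t\Big].
\]
Here $S$ describes the noise, and $R$ the response of the bath to the spin. Stationary classical Gaussian noise is the case $R=0$. We assume that for some $\gamma>0$ the numbers
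\begin{equation}
g_S=\frac1\gamma\int_0^\infty\e^{5\gamma t}|S(t)|\,\rmd t,\qquad
g_R=\frac1\gamma\int_0^\infty\e^{5\gamma t}|R(t)|\,\rmd t,\qquad g=g_S+g_R
\end{equation}
are finite. They are of second order in the coupling. The friction kernel, its transform and the friction coefficient are
\begin{equation}
\Gamma(t)=\int_t^\infty R(t')\,\rmd t',\qquad
\hat\Gamma(B)=\int_0^\infty\Gamma(t)\,\e^{-\rmi Bt}\,\rmd t,\qquad
\eta=\hat\Gamma(0)=\int_0^\infty tR(t)\,\rmd t .
\end{equation}
Since $\eta=\frac\pi2\lim_{\omega\to0}{\cal J}(\omega)/\omega$, an Ohmic bath is one with $\eta\neq0$.

The Bloch vector evolves as $\rr(t)=M(t)\rr(0)+\bm m(t)$. The $3\times3$ matrix $M(t)$ is measured by subtracting the results for opposite initial spins. It contains boundary phases \cite{WG03,SyM}, which do not scale with $\tp$ but are not part of the Berry phase. To remove them we compare two turns of the loop with one, and study
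\begin{equation}
{\cal M}=M(2\tp)\,M(\tp)^{-1}.
\end{equation}
For an isolated spin, the eigenvalue of ${\cal M}$ belonging to the precessing component has Berry phase $\oint\cos\theta\,\rmd\varphi$. This is the relative phase of the two levels. The convention is that of Ref.~\cite{WMSG}, whereas Ref.~\cite{WG01} quotes the phase of a single level.

\begin{theorem}\label{t1}
Let $b>0$ and $g_1=\min\{1/8,\,b/(16\gamma)\}$. For $g<g_1$ there are a complex function $E$ and a complex one-form $A$ (defined up to gauge) on the region $B>b$. They do not depend on the loop, and their power series in the coupling converge. In a static field, ${\rm Re}\,E$ and ${\rm Im}\,E$ are the exact precession frequency and dephasing rate.

For each loop in this region there are $g_0,t_0>0$ such that, for all $g\le g_0$ and $\tp\geq t_0$, the matrix ${\cal M}$ exists and has an eigenvalue
\begin{equation}\label{mu}
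\mu=\exp\Big[\rmi\tp\int_0^1E(\B(s))\,\rmd s+\rmi\Phi+O(1/\tp)\Big],\qquad \Phi=\oint A .
\end{equation}
The numbers $g_0,t_0$ and the constant in the error term depend only on the loop and on $\gamma$.
\end{theorem}

\begin{theorem}\label{t2}
Let $g<g_1$. There is a function $F(B,\theta)$ such that, for every loop in $B>b$ that avoids the $z$-axis,
\begin{equation}\label{exact}
\Phi=\oint\frac{\partial E}{\partial B_z}\,\rmd\varphi+\iint F(B,\theta)\,\rmd B\wedge\rmd\theta .
\end{equation}
The double integral is over the region enclosed by the projection of the loop on the $(B,\theta)$ plane, counted with winding number. If $R=0$, then $F$ vanishes identically. In general, as $g\to0$,
\begin{equation}\label{F4}
F(B,\theta)=\frac{\rmi}{2}\,\eta\,B\,\hat\Gamma''(B)\,\sin^3\theta\cos\theta+O(g_R^2\,g),
\end{equation}
locally uniformly in $B$ and $\theta$.
\end{theorem}

The component of the Berry curvature along $\ee_\varphi$ is $F/B$. The function $\hat\Gamma$ is analytic and vanishes at infinity, so $\hat\Gamma''$ cannot vanish identically when $\eta\ne0$. Hence Eq.~(\ref{wmsg}) fails for every Ohmic bath in our class, at all sufficiently weak non-zero couplings. For the Drude bath, $\Gamma(t)=\eta\Omega\,\e^{-\Omega t}$, the leading term is
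\begin{equation}
F\simeq-\rmi\,\frac{\eta^2\,\Omega B}{(\Omega+\rmi B)^3}\,\sin^3\theta\cos\theta .
\end{equation}
For a slow bath, $\Omega\ll B$, this becomes $\eta^2\Omega B^{-2}\sin^3\theta\cos\theta$, which gives a real phase.

\begin{theorem}\label{t3}
Take a loop in the half-plane $\varphi=0$, $0<\theta<\pi$, and let $\mu^\rev$ be the eigenvalue (\ref{mu}) for the reversed loop $\B(-s)$. There is $c>0$ such that, for small $g$ and large $\tp$, with constants depending only on the loop and on $\gamma$,
\begin{align}
\mu/\mu^\rev&=\exp\big[\,2\rmi\Phi+O\big(g_R^2/\tp+\e^{-c\tp}\big)\big],\label{null}\\
\Phi&=-\frac{\rmi\eta}{8}\oint B\,\hat\Gamma''(B)\sin^4\theta\,\rmd B+O(g_R^2\,g).\label{planar}
\end{align}
\end{theorem}

The power-law error in Eq.~(\ref{null}) carries the same factor $g_R^2$ as the signal. Suppose the integral in Eq.~(\ref{planar}) is non-zero. Let the coupling tend to zero for a fixed shape of the bath spectrum, and take $\tp=3c^{-1}\ln(1/g)$. Then Eq.~(\ref{null}) gives $\Phi$ with a relative error that tends to zero, while $\tp/T_2=O(g\ln(1/g))$ also tends to zero. This is statement (iv). It concerns systematic errors only, and resolving a phase of order $g^2$ still requires many repetitions.

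\section{Evolution of the spin: Removing the memory}\label{s3}

All estimates below use only $|S|$ and $|R|$. We may therefore replace $(S,R)$ by $(\xi S,\zeta R)$ with complex $\xi$ and $\zeta$. Every object we construct is a uniform limit of analytic functions of $(\xi,\zeta)$, and so is analytic. We use Euclidean norms, put $\eps=1/\tp$, and assume $g<g_1$.

\subsection*{The memory kernel}

Write the density matrix of the spin as $\half(r_0+\rr\cdot\bm\sigma)$, and regard $(r_0,\rr)$ as a vector in $\mathbb C\oplus\mathbb C^3$. Without the bath, $r_0$ is constant and $\dot\rr=L(\B)\rr$, where $L(\B)\rr=\rr\times\B$. Call this propagator $U(t,t')$. Let $J=L(\ee_z)$, and let $\Sigma$ exchange $r_0$ with $r_z$ and annihilate $r_x$ and $r_y$. These matrices have norm one, and represent $\frac\rmi2[\sigma_z,\cdot\,]$ and $\half\{\sigma_z,\cdot\,\}$. The coupling acts on the total density matrix as
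\[
\tfrac\rmi2[X\sigma_z,\varrho]=\half J\{X,\varrho\}+\tfrac\rmi2\,\Sigma\,[X,\varrho].
\]

Expand in this term and trace out the bath with Wick's theorem. A commutator at the later end of a contraction gives zero, and $\langle[X(\tau),X(0)]\rangle=-2\rmi R(\tau)$. A contraction of length $\tau$ therefore puts
\begin{equation}\label{rule}
J\ \text{ at its later end},\qquad S(\tau)J+R(\tau)\Sigma\ \text{ at its earlier end}.
\end{equation}
A diagram is an unordered set of such intervals. Its value is the time-ordered product of the vertices, joined by propagators $U$. The diagrams with $k$ intervals in $[0,t]$ contribute at most $(\gamma gt)^k/k!$, so the series converges. (For the Drude bath $\langle X^2\rangle$ diverges, and we take this series as the definition of the model.)

Call a diagram irreducible if the union of its intervals is connected, and let $K(t,t')$ be the sum of the irreducible diagrams that span $[t',t]$, as in Ref.~\cite{SS}. The last vertex is always $J$, so $K$ maps into $\mathbb C^3$, and we restrict it to that space. Splitting off the last irreducible part of each diagram gives the exact equation
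\begin{equation}\label{volt}
\dot M(t)=L(\B(\eps t))M(t)+\int_0^tK(t,t')M(t')\,\rmd t',\qquad M(0)=1 .
\end{equation}
The matrix ${\rm diag}(-1,1,1,1)$ commutes with $U$ and $J$, anticommutes with $\Sigma$, and is the identity on $\mathbb C^3$. Hence \emph{$K$ is even in $\zeta$}, and so is everything constructed from it.

Write $K_\eps(s;\tau)=K(t,t-\tau)$ with $s=\eps t$. Choose $\delta>0$ so that $\B(s)$ is analytic and bounded in the strip $|{\rm Im}\,s|\le\delta$, with $|{\rm Im}\,\B|\le\gamma/2$ there. The Hermitian part of $L(\B)$ has norm $|{\rm Im}\,\B|$, so the propagators in a diagram contribute less than $\e^{\gamma\tau}$.

Consider an irreducible diagram with $k$ intervals whose lengths add up to $\ell$. Then $\tau\le\ell$. One interval ends at $t$, and the other $k-1$ end within a distance $\ell$ of $t$. Integrating over these unordered end points gives at most $\ell^{k-1}/(k-1)!\le\gamma^{1-k}\e^{\gamma\ell}$. Since $\e^{5\gamma\ell}$ factorises over the intervals, there is a function $\kappa$ with
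\begin{equation}\label{kappa}
\|K_\eps(s;\tau)\|\le\kappa(\tau),\qquad
\int_0^\infty\e^{3\gamma\tau}\kappa(\tau)\,\rmd\tau\le\sum_{k\ge1}\gamma^{1-k}(\gamma g)^k\le2\gamma g ,
\end{equation}
for all $\eps$ and all $s$ in the strip.

\subsection*{A time-local generator}

We use the fixed-point relation between a memory kernel and a time-local generator \cite{NBW}. Brandner \cite{Brandner} made this reduction rigorous for undriven systems. We need a driven version that is uniform in $\eps$ and analytic in $s$.

For $G(s)=L(\B(s))+Q(s)$, define the backward propagator by $\partial_\tau Z=-G(s-\eps\tau)Z$ and $Z(s;0)=1$. We look for a solution of
\begin{equation}\label{fix}
Q(s)=\int_0^\infty K_\eps(s;\tau)\,Z(s;\tau)\,\rmd\tau
\end{equation}
among periodic analytic functions on the strip with $\sup\|Q\|\le\gamma/2$. On this ball $\|Z\|\le\e^{\gamma\tau}$, and a change $\delta Q$ changes $Z$ by at most $\tau\e^{\gamma\tau}\sup\|\delta Q\|$. By Eq.~(\ref{kappa}), the right side of Eq.~(\ref{fix}) has norm at most $2\gamma g$ and Lipschitz constant at most $2g$. So there is a unique solution, and $\|Q\|\le2\gamma g$. The same argument gives uniqueness on the real axis alone.

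Let $U_G(t,t')$ be the propagator of $\dot\rr=G(\eps t)\rr$, and put $N=\dot M-GM$. Equations (\ref{volt}) and (\ref{fix}), with variation of constants, give
\[
N(t)=-\int_{-\infty}^0K(t,t')U_G(t',0)\,\rmd t'
-\int_{-\infty}^t\!\rmd t'\,K(t,t')\int_{\max(t',0)}^tU_G(t',u)N(u)\,\rmd u .
\]
The first term is at most $2\gamma g\,\e^{-3\gamma t}$. The second is at most $2g\,\e^{-2\gamma t}\sup_{u\le t}\e^{2\gamma u}\|N(u)\|$. Hence $\|N(t)\|\le4\gamma g\,\e^{-2\gamma t}$. With $W=1+\int_0^\infty U_G(0,u)N(u)\,\rmd u$ we obtain
\begin{equation}\label{slip}
\|M(t)-U_G(t,0)W\|\le4g\,\e^{-2\gamma t},\qquad\|W-1\|\le4g\le\half .
\end{equation}
Let ${\cal U}=U_G(\tp,0)$. Then $U_G(2\tp,0)={\cal U}^2$, and $\|{\cal U}^{\pm1}\|\le\e^{2\gamma g\tp}\le\e^{\gamma\tp/4}$. So $M(\tp)$ is invertible for large $\tp$, and
\begin{equation}\label{MU}
{\cal M}={\cal U}+O(\e^{-\gamma\tp}),\qquad M(\tp)^{-1}M(2\tp)=W^{-1}{\cal U}W+O(\e^{-\gamma\tp}).
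\end{equation}

\subsection*{Slow driving}

For a static field, Eq.~(\ref{fix}) defines a generator $G_0(\B)=L(\B)+Q_0(\B)$, analytic in $\B$. For a moving field, insert $\B(s-\eps u)=\B(s)-\eps u\B'(s)+O(\eps^2u^2)$ in each propagator. Duhamel's formula gives
\[
K_\eps=K_0+\eps K_1+O\big(\eps^2(1+\tau)^4\kappa(\tau)\big)
\]
on the strip of half the width. Here $K_0$ is the static kernel, and $K_1$ depends only on $\B(s)$ and, linearly, on $\B'(s)$. Define $G_1$ by
\begin{equation}\label{G1}
G_1=\int_0^\infty\!\rmd\tau\Big[K_1\e^{-\tau G_0}-K_0\int_0^\tau\e^{-(\tau-u)G_0}\Big(G_1-u\frac{\rmd G_0}{\rmd s}\Big)\e^{-uG_0}\,\rmd u\Big].
\end{equation}
The operator acting on $G_1$ on the right has norm at most $2g$, so the solution is unique. It depends only on $\B$ and, linearly, on $\B'$. In other words, $G_1$ is a matrix-valued one-form on field space.

Equation (\ref{G1}) is the term of order $\eps$ in Eq.~(\ref{fix}). Thus $Q_0+\eps G_1$ satisfies Eq.~(\ref{fix}) up to $O(\eps^2)$, because the powers of $\tau$ in the remainders are integrable by Eq.~(\ref{kappa}). The contraction property then gives, on the narrower strip,
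\begin{equation}\label{Gexp}
G=G_0+\eps G_1+O(\eps^2).
\end{equation}

\section{Berry phase for a slow loop: Iterated adiabatic frames}\label{s4}

For real $\B$ the matrix $L(\B)$ is normal. Its eigenvalues are $\pm\rmi B$ and $0$, with eigenvectors $\ee_\pm=(\ee_\theta\pm\rmi\ee_\varphi)/\sqrt2$ and $\ee_0=\B/B$. (If the loop meets the $z$-axis, use spherical coordinates about an axis that it misses.) Since $\|Q_0\|\le b/8$, the matrix $G_0$ has one eigenvalue $\Lambda_j$ within $b/8$ of each of these. Let $v_j$ be the image of $\ee_j$ under the corresponding spectral projector of $G_0$, and let $l_j$ be the dual row vectors. We define
\begin{equation}\label{EA}
\rmi E=\Lambda_+,\qquad \rmi A=l_+\,(G_1v_+-\rmd v_+).
\end{equation}
Rescaling $v_+$ changes $A$ by a gauge transformation. Both $E$ and $A$ are analytic in $(\xi,\zeta)$ for $|\xi|g_S+|\zeta|g_R<g_1$, so their series converge. Equation~(\ref{slip}) for a static field shows that $E$ is the complex precession frequency. The first iteration of Eq.~(\ref{fix}) gives
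\[
E=B+\rmi\int_0^\infty S(\tau)\big[\cos^2\theta+\half\sin^2\theta\;\e^{-\rmi B\tau}\big]\rmd\tau+O(g^2),
\]
in agreement with Ref.~\cite{WMSG}.

We must now solve $\eps\rr'=G\rr$ with a small \emph{relative} error, although its solutions decay at different exponential rates. We iterate the passage to the adiabatic frame \cite{Berry87}, and use Neishtadt's method \cite{Neishtadt} to make the remainder exponentially small. See Ref.~\cite{Joye} for related results on non-unitary evolutions.

Reduce $\delta$, independently of $g$, so that in the strip the $\Lambda_j$ stay at least $b/2$ apart, and the $v_j$ and $l_j$ stay analytic and bounded. In the basis $v_j(s)$ the equation reads $\eps y'=(D+\Delta)y$, with $D$ diagonal and $\Delta$ off-diagonal. By Eq.~(\ref{Gexp}),
\begin{equation}\label{D}
\Delta=O(\eps),\qquad D_j=\Lambda_j+O(\eps),\qquad D_+=\rmi E+\rmi\eps A[\B']+O(\eps^2).
\end{equation}

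Let $\Xi$ be the off-diagonal solution of $[D,\Xi]=-\Delta$. As long as the $D_j$ are $b/4$ apart, $\|\Xi\|\le C\|\Delta\|$. The substitution $y=(1+\Xi)\tilde y$ replaces $D+\Delta$ by
\[
D+(1+\Xi)^{-1}(\Delta\Xi-\eps\Xi').
\]
By Cauchy's estimate, on a strip narrower by $w$ the second term is at most $C(\|\Delta\|+\eps/w)\|\Delta\|$. We add its diagonal part to $D$ and repeat.

In the first step take $w=\delta/8$, which leaves a remainder $O(\eps^2)$. In the later steps take $w=C_1\eps$, with $C_1$ so large that each step halves the remainder. There is room for $\lfloor\delta/(8C_1\eps)\rfloor$ such steps. The changes in $D$ add up to $O(\eps^2)$, so the gaps and Eq.~(\ref{D}) persist. The product of the substitutions is periodic and equals $1+O(\eps)$. At the end $\|\Delta\|\le C\e^{-c_1\tp}$, with $c_1>0$ independent of $g$.

Put $\Theta_j=\tp\int_0^1D_j\,\rmd s$, and let $V$ be the total change of basis at $s=0$. On the real axis $|{\rm Re}\,D_j|\le2\gamma g+O(\eps)$. Duhamel's formula therefore gives
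\[
V^{-1}{\cal U}V={\rm diag}(\e^{\Theta_j})+O\big(\tp\,\e^{-(c_1-2\gamma g)\tp}\big),\qquad |\e^{\Theta_j}|\ge C^{-1}\e^{-2\gamma g\tp}.
\]
Choose $g_0<g_1$ with $8\gamma g_0\le c_1$. For $g\le g_0$, and some $c>0$, we then have
\begin{equation}\label{diag}
V^{-1}{\cal U}V={\rm diag}(\e^{\Theta_j})+O\big(\e^{-c\tp}\min_j|\e^{\Theta_j}|\big).
\end{equation}
By Eq.~(\ref{MU}) the same holds with ${\cal M}$ in place of ${\cal U}$. Gershgorin's theorem now allows us to label the eigenvalues of ${\cal M}$ so that
\begin{equation}\label{muj}
\mu_j=\e^{\Theta_j}\big(1+O(\e^{-c\tp})\big).
\end{equation}
This is true even when two of them nearly coincide. With $\mu=\mu_+$, Eqs.~(\ref{D}) and (\ref{muj}) prove Theorem~\ref{t1}. \qed

\section{Rotating and reflecting the loop}\label{s5}

\subsection*{Rotation about the coupling axis}

Here we apply the rotating-frame argument of Refs.~\cite{WG01,WMSG} to the exact generator. A rotation by $\varphi$ about $z$ is the matrix $\e^{-\varphi J}$, which commutes with both vertices in Eq.~(\ref{rule}). So $G_0$, $G_1$ and $v_+$ are covariant under these rotations. It follows that $\partial_\varphi v_+=-Jv_+$, and that the components $A_B,A_\theta,A_\varphi$ do not depend on $\varphi$.

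For the loop $\B=\e^{-\omega tJ}\B_0$, the kernel in the rotating frame is the static kernel for the field $\B_0+\omega\ee_z$. The unique solution of Eq.~(\ref{fix}) is therefore
\[
G=\e^{-\omega tJ}\big[G_0(\B_0+\omega\ee_z)-\omega J\big]\e^{\omega tJ}.
\]
Comparison with Eq.~(\ref{Gexp}) gives $G_1[\partial_\varphi]=\partial G_0/\partial B_z-J$. The two terms containing $J$ cancel in Eq.~(\ref{EA}), leaving
\[
\rmi A_\varphi=l_+\frac{\partial G_0}{\partial B_z}v_+=\rmi\frac{\partial E}{\partial B_z}.
\]
Stokes' theorem, applied to $A_B\,\rmd B+A_\theta\,\rmd\theta$, now gives Eq.~(\ref{exact}) with $F=\partial_BA_\theta-\partial_\theta A_B$.

\subsection*{Reflection, for classical noise}

Take $R=0$ and a loop in the half-plane $\varphi=0$, and let $P={\rm diag}(1,-1,1)$ act on $\mathbb C^3$. For any field in this plane $PL^{\sf T}P=L$, and in particular $PJ^{\sf T}P=J$. All vertices are now proportional to $J$, with weights that depend only on the lengths of the intervals. So transposing a diagram and conjugating it with $P$ gives its mirror image in time, evaluated on the reversed loop. Hence
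\begin{equation}\label{recip}
M^\rev(n\tp)=P\,M(n\tp)^{\sf T}P,\qquad n=1,2 .
\end{equation}
This step fails when $R\neq0$, because mirroring would move $\Sigma$ to the later end of its interval. The response of the bath is retarded, and time reversal would make it advanced. This is why the symmetry argument of Ref.~\cite{WMSG} does not extend to a bath that reacts to the spin.

Equation (\ref{recip}) gives ${\cal M}^\rev=P\,[M(\tp)^{-1}M(2\tp)]^{\sf T}P$. Put $Y=(V^\rev)^{-1}PW^{\sf T}(V^{\sf T})^{-1}$. By Eq.~(\ref{MU}),
\[
\big[(V^\rev)^{-1}{\cal U}^\rev V^\rev\big]\,Y=Y\,\big[V^{-1}{\cal U}V\big]^{\sf T}+O(\e^{-\gamma\tp}).
\]
Up to $O(g+\eps)$, we have $W=1$, and both $V$ and $V^\rev$ equal the unitary matrix $(\ee_+,\ee_-,\ee_0)$. Since $P\bar\ee_j=\ee_j$, this gives $Y=1+O(g+\eps)$. The $++$ entry of the last equation, with Eq.~(\ref{diag}), therefore yields
\begin{equation}\label{same}
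\exp(\Theta_+-\Theta_+^\rev)=1+O(\e^{-c\tp})\qquad(R=0).
\end{equation}

On the other hand, Eq.~(\ref{D}) gives, for any $R$,
\begin{equation}\label{diff}
\Theta_+-\Theta_+^\rev=2\rmi\Phi+O(1/\tp).
\end{equation}
So for $R=0$ and small $|\xi|$ we have $\e^{2\rmi\Phi}=1$. Now $\Phi$ is analytic in $\xi$ and vanishes at $\xi=0$, so it vanishes whenever $|\xi|g_S<g_1$. Applying this to all circles in the half-plane proves that $F\equiv0$ when $R=0$.

\subsection*{Reflection, for a bath that responds}

Keep the planar loop, let $g\le g_0/4$, and replace $R$ by $\zeta R$. The function $f(\zeta)=\Theta_+-\Theta_+^\rev-2\rmi\Phi$ is even and analytic for $|\zeta|\le g_0/(2g_R)$. It is $O(1/\tp)$ on this disc by Eq.~(\ref{diff}), and $f(0)=O(\e^{-c\tp})$ by Eq.~(\ref{same}). Cauchy's estimate gives $f(1)-f(0)=O(g_R^2/\tp)$. With Eq.~(\ref{muj}), this proves Eq.~(\ref{null}).

Equation~(\ref{planar}) follows from Eq.~(\ref{F4}) by Stokes' theorem. Only Eq.~(\ref{F4}) remains to be proved.

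\section{Berry phase and friction at fourth order}\label{s6}

The curvature $F$ is analytic in $(\xi,\zeta)$, even in $\zeta$, and zero at $\zeta=0$. By Cauchy's estimates it equals its term of order $\xi^0\zeta^2$, up to $O(g_R^2g)$. We may thus set $S=0$ and work to order $R^2$.

The diagram with one interval vanishes on $\mathbb C^3$, because $\Sigma$ maps this space to the $r_0$ direction, which $J$ annihilates. There are two irreducible diagrams with two intervals, one crossed and one nested. Label their times $t_1<t_2<t_3<t_4$, and put $\tau_k=t_{k+1}-t_k$. Both have $\Sigma$ at $t_1$ and $t_2$, and $\Sigma U\Sigma=\ee_z\ee_z^{\sf T}$ on $\mathbb C^3$. To order $R^2$, Eq.~(\ref{fix}) at time $t_4$ becomes
\begin{align}
Q&=\int_{\mathbb R_+^3}\!\rmd^3\tau\;w\;JU(t_4,t_3)\,JU(t_3,t_2)\,\ee_z\ee_z^{\sf T}\,U(t_1,t_4),\label{QRR}\\
w&=R(\tau_1+\tau_2)R(\tau_2+\tau_3)+R(\tau_2)R(\tau_1+\tau_2+\tau_3).\nonumber
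\end{align}

Take a loop in the half-plane $\varphi=0$. In the frame that turns with $\B$, the spin sees the field $B\ee_0+\dot\theta\ee_y$. Tilt the frame about $\ee_\theta$ by the angle $\beta=\dot\theta/B$, so that its third axis follows this field, and call the new vectors $\ee_j'$. In this frame the free generator is ${\rm diag}(\rmi B,-\rmi B,0)+O(\eps^2)$.

The tilt adds to $G_1$ a commutator with $G_0$, which drops out of Eq.~(\ref{EA}). In the new frame $G_1$ is of order $R^2$, and $v_+$ and $l_+$ are constant up to order $R^2$. So $l_+\rmd v_+$ is a total derivative up to order $R^4$. To order $R^2$, therefore, $\rmi A$ is gauge-equivalent to the coefficient of $\eps$ in $Q_{++}=\ee_+'^\dagger Q\,\ee_+'$.

Let $\nn_k=U(t_4,t_k)\ee_z$. Since $U$ is a rotation, the product of matrices in Eq.~(\ref{QRR}) is
\[
\big[\nn_4\times(\nn_3\times\nn_2)\big]\nn_1^{\sf T}=\big[\nn_3(\nn_4\cdot\nn_2)-\nn_2(\nn_4\cdot\nn_3)\big]\nn_1^{\sf T}.
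\]
Put $\theta_k=\theta(t_k)$, $\beta_k=\beta(t_k)$ and $\chi_k=\int_{t_4}^{t_k}B\,\rmd t$. Up to $O(\eps^2)$, the components of $\nn_k$ in the frame at $t_4$ are
\[
\nn_k\cdot\ee_0'=\cos\theta_k,\qquad
u_k\equiv\nn_k\cdot\ee_+'=-\tfrac1{\sqrt2}\sin\theta_k\;\e^{\rmi\chi_k+\rmi\beta_k\cot\theta_k}.
\]
Here and below the remainders grow polynomially in the $\tau_k$, so they are integrable against $w$. We have $\nn_j\cdot\nn_k=\cos\theta_j\cos\theta_k+u_j\bar u_k+\bar u_ju_k$. Every term of $Q_{++}$ contains as many factors $u$ as $\bar u$, so the phases $\beta_k\cot\theta_k$ cancel up to $O(\eps^2)$. This leaves
\begin{align}
Q_{++}=\int\rmd^3\tau\;w\,\Big\{&\half\sin\theta_1\cos\theta_2\sin\theta_3\cos\theta_4\;\e^{\rmi(\chi_1-\chi_3)}
-\half\sin\theta_1\sin\theta_2\cos\theta_3\cos\theta_4\;\e^{\rmi(\chi_1-\chi_2)}\nonumber\\
&+\tfrac14\prod_{k=1}^4\sin\theta_k\,\big[\e^{\rmi(\chi_1+\chi_2-\chi_3-\chi_4)}-\e^{\rmi(\chi_1-\chi_2+\chi_3-\chi_4)}\big]\Big\}+O(\eps^2).\label{Qpp}
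\end{align}

Each of the four terms has the form $\prod_kf_k(\theta_k)\,\e^{\rmi\sum_km_k\chi_k}$. Measure times from $t_4$, and expand $\theta_k\simeq\theta+\dot\theta t_k$ and $\chi_k\simeq Bt_k+\half\dot Bt_k^2$. With $\Pi=\prod_kf_k(\theta)\,\e^{\rmi B\sum_km_kt_k}$, such a term contributes to $\rmi A$ the one-form
\[
\Pi\,\Big[\sum_kt_k\frac{f_k'}{f_k}\,\rmd\theta+\frac\rmi2\sum_km_kt_k^2\,\rmd B\Big].
\]
Its contribution to $\rmi F$ is
\[
\rmi\,\Pi\sum_k\frac{f_k'}{f_k}\Big[t_k\sum_jm_jt_j-\half\sum_jm_jt_j^2\Big].
\]
For the four terms of Eq.~(\ref{Qpp}), this equals $\frac\rmi2\sin^3\theta\cos\theta$ times, respectively,
\begin{align*}
&(\tau_1+\tau_2)(\tau_1+\tau_3)\,\e^{-\rmi B(\tau_1+\tau_2)},&&-\tau_1(\tau_1+2\tau_2+\tau_3)\,\e^{-\rmi B\tau_1},\\
&\half(\tau_3^2-\tau_1^2)\,\e^{-\rmi B(\tau_1+2\tau_2+\tau_3)},&&-\half\big[(\tau_2+\tau_3)^2-(\tau_1+\tau_2)^2\big]\e^{-\rmi B(\tau_1+\tau_3)}.
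\end{align*}
The last two are odd under $\tau_1\leftrightarrow\tau_3$, while $w$ is even, so they integrate to zero. In each of the first two, let $x$ be the time that appears in the exponent. Then
\[
F=\half\sin^3\theta\cos\theta\int_0^\infty x\,\e^{-\rmi Bx}\,h(x)\,\rmd x ,
\]
where $h$ is the sum of the following three pieces.

\emph{First term, crossed diagram.} Here $x=\tau_1+\tau_2$. Put $y=\tau_2+\tau_3$. Since $\int_0^{\min(x,y)}(x+y-2\tau_2)\,\rmd\tau_2=xy$, this piece is $\eta\,xR(x)$.

\emph{First term, nested diagram.} Put $y=\tau_2$ and $z=\tau_1+\tau_2+\tau_3$. This piece is the integral of $(z-y)R(y)R(z)$ over $0<y<x<z$. We may extend it to all $y>0$ and $z>x$, because the added region $y,z>x$ contributes zero by antisymmetry.

\emph{Second term, both diagrams.} Here $x=\tau_1$. For the crossed diagram put $y=\tau_2+\tau_3$ and $z=\tau_1+\tau_2$, which cover $z>x$, $y>z-x$. For the nested diagram keep $y=\tau_2$ and $z=\tau_1+\tau_2+\tau_3$, which cover $z>x$, $0<y<z-x$. In both cases $\tau_1+2\tau_2+\tau_3=y+z$. This piece is therefore the integral of $-(y+z)R(y)R(z)$ over all $y>0$ and $z>x$.

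The last two pieces add up to $-2\eta\Gamma(x)$, so $h(x)=\eta\,[xR(x)-2\Gamma(x)]$. Using $R=-\Gamma'$ and integrating by parts,
\[
\int_0^\infty x\,\e^{-\rmi Bx}h(x)\,\rmd x=-\rmi\eta B\int_0^\infty x^2\,\Gamma(x)\,\e^{-\rmi Bx}\,\rmd x=\rmi\eta B\,\hat\Gamma''(B).
\]
This is Eq.~(\ref{F4}), and completes the proofs of Theorems~\ref{t2} and~\ref{t3}. \qed

\medskip

There is a simple picture of this result, which we give as an interpretation and not as part of the proof. In a coherence, the two branches of the density matrix have $\sigma_z\simeq\pm\cos\theta$, so they displace the bath in opposite directions. In the influence functional they see mean fields $\pm X_0\ee_z$, with
\[
X_0(t)=\int_0^\infty R(\tau)\cos\theta(t+\tau)\,\rmd\tau\simeq\Gamma(0)\cos\theta+\eta\,\frac{\rmd\cos\theta}{\rmd t}.
\]
These fields change the level splitting by $X_0^2\sin^2\theta/(2B)$. They also change the second-order self-energies of the two branches, which adds $\frac\rmi2X_0\,\partial_{B_z}[\sin^2\theta\,\hat R(B)]$ to the logarithmic rate of change of the coherence, where $\hat R=\Gamma(0)-\rmi B\hat\Gamma$. The parts linear in the friction force $\eta\,\rmd\cos\theta/\rmd t$ combine into
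\[
\rmi A\simeq\half\eta\,\big(\hat\Gamma-B\hat\Gamma'\big)\sin^3\theta\cos\theta\;\rmd\theta ,
\]
whose curl reproduces Eq.~(\ref{F4}). Friction is proportional to velocity, so its effect around a loop does not depend on the speed. Externally applied noise exerts no friction, and for such noise Eq.~(\ref{wmsg}) is exact.

\end{document}
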